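\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\tS}{\tilde S}
\newcommand{\tT}{\tilde T}
\newcommand{\tC}{\tilde C}
\newcommand{\tc}{\tilde{\mathbf c}}

\title{A short proof of the homological formula\\ for the Jones polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bigelow expressed the Jones polynomial of the plat closure of a braid
$\beta\in B_{2n}$ as an intersection pairing between an $n$-ball $\tS$ and
an $n$-torus $\beta\tT$ in a covering space of a configuration space. We
give a short proof of his theorem. We cut $\tS$ into products of vertical
arcs, and find the effect of a half twist on such a product by cutting one
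arc into three pieces. The result is Kauffman's rule for smoothing a
crossing. The proof uses no moves on plats, no quantum groups, and no
computation of homology groups.
\end{abstract}

\section{Introduction}

The Jones polynomial $V_L\in\Z[q^{\pm1/2}]$ of an oriented link $L$
\cite{Jones} takes the value one on the unknot and satisfies
$$q^{-1}V_{L_+}-qV_{L_-}=(q^{1/2}-q^{-1/2})V_{L_0}.$$
Kauffman \cite{Kauffman} showed how to read it from a diagram $\Delta$ of
$L$. Put
$$A=q^{-1/4},\qquad \delta=-A^2-A^{-2}.$$
A \emph{state} of $\Delta$ is a choice of smoothing at every crossing. If
the overstrand runs from lower left to upper right, the vertical smoothing
has weight $A$ and the horizontal one has weight $A^{-1}$. For the opposite
crossing the weights are exchanged. The \emph{bracket} $[\Delta]$ is the
sum, over all states, of the product of the weights times $\delta^m$, where
$m$ is the number of circles in the state. If $\Delta$ has writhe $w$,
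Kauffman's theorem says that
\begin{equation}\label{eq:kauffman}
V_L=\delta^{-1}(-A^3)^{-w}[\Delta].
\end{equation}
This is the only fact about the Jones polynomial that we will need.

Building on work of Lawrence \cite{Law90,Law93}, Bigelow \cite{Big} gave a
formula for $V_L$ as an intersection pairing between two explicit
manifolds. His proof first establishes that the pairing is a link
invariant, by means of Birman's theorem on the stable equivalence of plats
\cite{Birman}, and then verifies the skein relation. Droz and Wagner
\cite{DW} related his definition to Kauffman's by injecting the
intersection points into the enhanced states of a grid diagram. That route
requires one to follow the gradings of the individual points and to account
for the states left over.

The closest earlier work to ours is that of Martel and Anghel. Following
Felder and Wieczerkowski \cite{FW}, Martel \cite{Martel} showed that arcs
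running from the boundary to the punctures give a basis for a relative
homology module. He identified the braid action in this basis with the
$R$-matrix action on a tensor product of Verma modules for
$U_q(\mathfrak{sl}_2)$. Anghel \cite{Anghel} used this identification to
obtain intersection formulae for all coloured Jones polynomials. She
related the first of them to Bigelow's by pushing the middle of each of
his edges to the boundary.

We use the same arcs and the same push. The simplification is that we need
only products of arcs ending at \emph{distinct} punctures, and only their
intersection numbers with $\beta\tT$. We never have to know that they span
anything, or that they are independent. The rule for a half twist,
Lemma~\ref{lem:twist}, is essentially the part of Martel's theorem that
concerns the two-dimensional representation, but it can be read directly
from one picture. The cancellation in that picture is of the same kind as
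the one in Bigelow's fork-spoon relation. What remains is the standard
tensor model of the bracket \cite{KP}, whose expansion in oriented circles
goes back to Baxter, Kelland and Wu \cite{BKW}. We prove all of these
steps below.

Our argument takes the existence of the Jones polynomial from
\eqref{eq:kauffman}. The invariance of the pairing is then a consequence of
the theorem, and does not have to be checked.

\section{Definitions}

We recall the construction in \cite{Big}, with the same conventions.

Let $D_{2n}$ be the closed unit disk $D$ with interior real points
$p_1<\dots<p_{2n}$ removed. The braid group $B_{2n}$ acts on it on the
left, by mapping classes that fix $\partial D$ pointwise. The generator
$\sigma_i$ is the counterclockwise half twist exchanging $p_i$ and
$p_{i+1}$. In a braid diagram, $\sigma_i$ has its overstrand running from
lower left to upper right, and the first letter of a word is at the top.
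The \emph{plat closure} joins the ends numbered $2k-1$ and $2k$, for each
$k$, both at the top and at the bottom.

For $k=1,\dots,n$, let $E_k$ be the edge from $p_{2k-1}$ to $p_{2k}$, and
let $m_k$ be its midpoint. Let $d_k$ be the point of $\partial D$ directly
below $m_k$. The vertical path from $d_k$ to $m_k$ is the \emph{handle} of
$E_k$.

Let $C$ be the space of $n$-element subsets of $D_{2n}$, with basepoint
$\mathbf c=\{d_1,\dots,d_n\}$. For a loop $\alpha$ in $C$, put
$$\Phi(\alpha)=q^at^b,$$
where $a$ is the total counterclockwise winding number of the $n$ points
about the punctures, and $b$ is the exponent sum of the braid in $B_n$ that
they trace out. Let $\tC$ be the cover corresponding to the kernel of
$\Phi$, and choose $\tc$ over $\mathbf c$. The lift of $\alpha$ that starts
at $\tc$ ends at $\Phi(\alpha)\tc$. A braid preserves $\Phi$, so its action
on $C$ has a lift that fixes $\tc$ and commutes with the covering
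transformations.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\draw[gray] (-3.4,-2)--(3.4,-2) node[right,black]{$\partial D$};
\draw (-2,0)--(2,0);
\node[above] at (1,-0.05) {$E_k$};
\draw (0,-2) node[below]{$d_k$}--(0,0);
\draw[dashed,->] (-2,-2)--(-2,-1.3) node[left]{$R_{2k-1}$};
\draw[dashed] (-2,-1.3)--(-2,0);
\draw[dashed,->] (2,-2)--(2,-1.3) node[right]{$R_{2k}$};
\draw[dashed] (2,-1.3)--(2,0);
\draw[thick,->] (0,0) to[out=-45,in=180] (1.6,-0.7);
\draw[thick] (1.6,-0.7)--(2,-0.7) arc (-90:90:0.7)--(0.8,0.7)
  to[out=180,in=45] (-1,0) to[out=225,in=0] (-2,-0.7)
  arc (270:90:0.7) to[out=0,in=135] (0,0);
\node at (3.05,0.4) {$F_k$};
\fill (-2,0) circle (2pt);
\fill (2,0) circle (2pt);
\end{tikzpicture}
\caption{An edge, its handle, its figure eight, and two rays}
\label{fig:eight}
\end{figure}

\begin{defn}
Let $F_1,\dots,F_n$ be figure eights in disjoint disk neighbourhoods of the
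edges, as in Figure~\ref{fig:eight}. The curve $F_k$ starts at $m_k$, goes
counterclockwise around $p_{2k}$, and then clockwise around $p_{2k-1}$. Let
$S$ be the open ball $E_1\times\dots\times E_n$ in $C$, and let $T$ be the
immersed torus $F_1\times\dots\times F_n$, both with the product
orientation. The handles form a path in $C$, which we lift starting at
$\tc$. Let $\tS$ and $\tT$ be the lifts of $S$ and $T$ based at the end of
this lifted path.
\end{defn}

The torus does lift, because each $F_k$ has total winding number zero.

\begin{defn}
Let $U$ be an oriented, properly embedded $n$-manifold in $\tC$, with any
boundary lying in $\partial\tC$. Let $X$ be an oriented, closed, immersed
$n$-manifold in the interior. Put
$$\pair UX=\sum_{a,b\in\Z}(q^at^bU,X)\,q^at^b,$$
where $(\cdot,\cdot)$ is the algebraic intersection number.
\end{defn}

We will apply this only when $U$ is a lift of a properly embedded ball in
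$C$, so the sum is finite. We orient $C$ by the local coordinates
$(x_1,\dots,x_n,y_1,\dots,y_n)$, where the $n$ points are $x_k+iy_k$. This
gives the signs prescribed in \cite[Section 3]{Big}.

\begin{defn}
Let $\beta\in B_{2n}$, and orient its plat closure. Let $w$ be the writhe
and $e$ the exponent sum of $\beta$. Put
$$V'_\beta=(-q^{1/2}-q^{-1/2})^{-1}(-q^{3/4})^w(q^{-1/4})^{e+2n}\,
\pair{\tS}{\beta\tT}\big|_{t=-q^{-1}}.$$
\end{defn}

We can now state Bigelow's theorem.

\begin{thm}\label{thm:main}
For every $\beta\in B_{2n}$ and every orientation of its plat closure $L$,
we have $V'_\beta=V_L$.
\end{thm}

\section{How to compute the pairing}\label{sec:compute}

From now on, $X$ denotes $\gamma\tT$ for an arbitrary braid $\gamma$. Let
$\alpha_1,\dots,\alpha_n$ be disjoint oriented arcs in $D_{2n}$ with ends
at punctures or on $\partial D$. Several arcs may end at the same puncture.
Let $U$ be a lift of $\alpha_1\times\dots\times\alpha_n$.

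Suppose the arcs are transverse to the curves $\gamma F_k$. An intersection
point in $C$ is a choice of a point of $\alpha_k\cap\gamma F_{\pi(k)}$ for
each $k$, where $\pi$ is a permutation. It contributes
$\pm\Phi(\xi\eta^{-1})$ to $\pair UX$, where $\xi$ and $\eta$ are paths in
$C$ that lift to paths from $\tc$ to its lifts in $X$ and in $U$
respectively. The sign is that of $\pi$ times the signs of the $n$
crossings in the plane.

We will use four rules.

\begin{enumerate}
\item[(R1)] The pairing is unchanged if the arcs are moved by an isotopy of
$D$ fixing the punctures, and the lift is carried along. Ends may slide on
$\partial D$.
\item[(R2)] Reversing an arc, or transposing the order of two arcs,
multiplies the pairing by $-1$. Replacing $U$ by $q^at^bU$ multiplies it by
$q^{-a}t^{-b}$.
\item[(R3)] For any braid $\sigma$, we have
$\pair U{\sigma X}=\pair{\sigma^{-1}U}X$.
\item[(R4)] Let $Z$ consist of a collar of $\partial D$ and small disks
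around the punctures, all disjoint from the curves $\gamma F_k$. Cut one
arc at a point of $Z$. Extend the two new ends within $Z$ to the puncture
or to $\partial D$, avoiding the other arcs. Then $\pair UX$ is the sum of
the two pairings obtained by using one piece or the other, each with the
inherited order, orientation and lift.
\end{enumerate}

Rule (R1) is the invariance of intersection numbers under proper isotopy,
since $X$ is compact and misses the boundary. Rule (R2) is immediate from
the definition. Rule (R3) holds because $\sigma$ preserves orientation and
commutes with the covering transformations. For (R4), no configuration in
$X$ has a point in $Z$. The cut therefore just divides the intersection
points into two sets, and changes none of their contributions.

The following systems of arcs come with a preferred lift. Let
$C_0\subset C$ consist of the configurations lying in the lower half of
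$\partial D$. It is contractible and contains $\mathbf c$. Let $\tC_0$ be
its lift through $\tc$.

\begin{defn}
A \emph{comb} is a system of $n$ arcs as above, each running from a
\emph{foot} on the lower half of $\partial D$ to a puncture, and ordered by
their feet from left to right. Its \emph{standard lift} is the one that
meets $\tC_0$.
\end{defn}

Standard lifts are preserved by isotopies through combs. They are also
preserved by braids, which fix $\tC_0$ pointwise.

\begin{defn}
The \emph{ray} $R_j$ is the vertical arc from $\partial D$ up to $p_j$. For
a list $J=(j_1<\dots<j_n)$, let $\pair JX$ be the pairing of $X$ with the
standard lift of the comb $R_{j_1},\dots,R_{j_n}$. Call $J$ \emph{balanced}
if $j_k\in\{2k-1,2k\}$ for every $k$. Let $o(J)$ be the number of odd
entries of $J$.
\end{defn}

At one point we will meet a list with a repeated entry $i,i$. This stands
for two parallel copies of $R_i$, side by side, both ending at $p_i$.

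\section{Lemmas}

We describe $\tS$, $\tT$ and $\sigma_i$ in terms of the polynomials
$\pair JX$. Unless stated otherwise, $J$ is strictly increasing.

\begin{lem}\label{lem:S}
$\displaystyle\pair{\tS}X=\sum_{J\text{ balanced}}(-1)^{o(J)}\pair JX$.
\end{lem}

\begin{proof}
Push the middle of each $E_k$ down its handle into the collar, and cut it
there. Up to isotopy, the two pieces are $R_{2k-1}$ reversed and $R_{2k}$.
The push carries the base point of $\tS$ back along the lifted handles to
$\tc$, so all $2^n$ products have their standard lifts. Now apply (R4) and
(R2).
\end{proof}

\begin{lem}\label{lem:T}
If $J$ is balanced then $\pair J{\tT}=q^{o(J)}(-1)^{n-o(J)}$. Otherwise
$\pair J{\tT}=0$.
\end{lem}

\begin{proof}
The curve $F_k$ meets $R_{2k-1}$ once, $R_{2k}$ once, and no other ray. So
the comb meets $T$ only if $J$ is balanced, and then in a single point,
with $\pi$ the identity.

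To find its contribution, let the $k$th point go up its handle, along $F_k$
to the chosen ray, down that ray, and along $\partial D$ to $d_k$. The $n$
points stay in disjoint vertical strips, so no power of $t$ occurs. By
Figure~\ref{fig:eight}, choosing $R_{2k}$ gives a negative crossing and no
winding. Choosing $R_{2k-1}$ gives a positive crossing and one
counterclockwise turn around $p_{2k}$. The factors are therefore $-1$ and
$q$ respectively.
\end{proof}

In the next lemma we display only those entries of $J$ that are equal to
$i$ or $i+1$. The other entries are the same throughout each equation.

\begin{lem}\label{lem:twist}
If $J$ contains neither $i$ nor $i+1$, then $\pair J{\sigma_iX}=\pair JX$.
In the remaining cases,
\begin{align}
\pair{(i+1)}{\sigma_iX}&=\pair{(i)}X,\label{eq:right}\\
\pair{(i)}{\sigma_iX}&=(1-q)\pair{(i)}X+q\pair{(i+1)}X,\label{eq:left}\\
\pair{(i,i+1)}{\sigma_iX}&=(1+qt)\pair{(i,i)}X-qt\pair{(i,i+1)}X.
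\label{eq:both}
\end{align}
In particular, when $t=-q^{-1}$, we have $\pair J{\sigma_iX}=\pair JX$ if
$J$ contains both $i$ and $i+1$.
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\begin{scope}
\draw[gray] (-1.3,-2)--(2.3,-2);
\draw[dashed] (0,-2) node[below]{$R_i$}--(0,0);
\draw[thick,->] (-0.7,-2)--(-0.7,-1) node[left]{$N$};
\draw[thick] (-0.7,-1)--(-0.7,0) to[out=90,in=120] (1.5,0);
\fill (0,0) circle (2pt) node[right]{$p_i$};
\fill (1.5,0) circle (2pt) node[right]{$p_{i+1}$};
\end{scope}
\node at (3.4,-0.9) {$\simeq$};
\begin{scope}[xshift=5.5cm]
\fill[gray!25] (0,0) circle (0.42);
\fill[gray!25] (-1,-2) rectangle (2.3,-1.65);
\draw[gray] (-1,-2)--(2.3,-2);
\draw[dashed] (0,-2) node[below]{$R_i$}--(0,0);
\draw[thick,->] (-0.22,-2)--(-0.22,-1);
\draw[thick,->] (-0.22,-1)--(-0.22,0) arc (180:0:0.22)--(0.22,-1.1);
\draw[thick,->] (0.22,-1.1)--(0.22,-1.82)--(1.5,-1.82)--(1.5,-1);
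\draw[thick] (1.5,-1)--(1.5,0);
\fill (0,0) circle (2pt);
\fill (1.5,0) circle (2pt);
\end{scope}
\end{tikzpicture}
\caption{The arc $N$ is cut once in each shaded region. The dashed arc is
present only when $J$ contains $i+1$.}
\label{fig:twist}
\end{figure}

\begin{proof}
By (R3), we may apply the clockwise half twist $\sigma_i^{-1}$ to the comb
and pair the result with $X$. This twist fixes the rays other than $R_i$
and $R_{i+1}$. Up to an isotopy that slides the feet, it takes $R_{i+1}$ to
$R_i$, and takes $R_i$ to the arc $N$ in Figure~\ref{fig:twist}. This
proves the first assertion and \eqref{eq:right}.

Now suppose $J$ contains $i$. Isotope $N$ so that it rises just to the left
of $R_i$, turns over $p_i$ inside $Z$, descends just to the right of $R_i$,
runs along the collar, and rises along $R_{i+1}$. Cut it above $p_i$ and in
the collar. The three pieces are a left copy of $R_i$, a reversed right
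copy of $R_i$, and $R_{i+1}$.

The first piece has the original foot, so it gives a comb with its standard
lift. To find the lifts for the other two, move a point along $N$ from its
foot, over $p_i$, and down to $\partial D$, leaving the other $n-1$ points
at their feet. This path begins and ends in $C_0$. Close it up in $C_0$,
and let $g$ be the value of $\Phi$ on the resulting loop. The second and
third pieces both inherit $g$ times the standard lift.

If $J$ does not contain $i+1$, the moving point goes once clockwise around
$p_i$ and passes no other foot. Thus $g=q^{-1}$, and the order of the arcs
is unchanged. By (R2), the three pieces contribute
$$\pair{(i)}X,\qquad -q\pair{(i)}X,\qquad q\pair{(i+1)}X.$$
Their sum is \eqref{eq:left}.

If $J$ contains $i+1$, the dashed arc is present, and the moving point also
makes a clockwise half twist with the point at its foot. Thus
$g=q^{-1}t^{-1}$. The second and third pieces now lie to the right of the
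dashed arc, so a transposition is needed to put the arcs in order. Either
copy of $R_i$, together with the dashed arc, is a pair of parallel rays to
$p_i$. By (R1) and (R2), the three pieces contribute
$$\pair{(i,i)}X,\qquad qt\pair{(i,i)}X,\qquad -qt\pair{(i,i+1)}X.$$
Their sum is \eqref{eq:both}.
\end{proof}

\section{Proof of the main theorem}

We now set $t=-q^{-1}$ and $q=A^{-4}$. Let $\Delta$ be the diagram of the
plat closure given by a word
$\beta=\sigma_{i_1}^{s_1}\cdots\sigma_{i_r}^{s_r}$, where each $s_l$ is
$\pm1$. The coefficient in the definition of $V'_\beta$ is
$\delta^{-1}(-A^3)^{-w}A^{e+2n}$. By \eqref{eq:kauffman}, it is enough to
prove that
\begin{equation}\label{eq:goal}
A^{e+2n}\pair{\tS}{\beta\tT}=[\Delta].
\end{equation}

Let $W$ be the free $\Z[A^{\pm1}]$-module with basis $v_0,v_1$, and write
$v_{ab}=v_a\otimes v_b$. Define a vector $u\in W\otimes W$ and a linear
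form $c$ on $W\otimes W$ by
$$u=A^{-1}v_{10}-Av_{01},\qquad
c(v_{10})=-A^{-1},\quad c(v_{01})=A,\quad c(v_{00})=c(v_{11})=0.$$
Let $h_i$ be the operator on $W^{\otimes2n}$ that acts by $v\mapsto c(v)u$
on the factors $i$ and $i+1$. Since $c(u)=\delta$, we have
$h_i^2=\delta h_i$.

Let $v_J\in W^{\otimes 2n}$ be the basis vector with $v_1$ in the positions
belonging to $J$ and $v_0$ elsewhere. We collect the pairings with combs
into one vector,
$$x(X)=\sum_J A^{f(J)}\pair JX\,v_J,\qquad\text{where}\quad
f(J)=\sum_{j\in J}(2n+1-2j).$$

\begin{lem}\label{lem:vector}
The following identities hold.
\begin{enumerate}
\item[\rm(a)] $\pair{\tS}X=c^{\otimes n}(x(X))$.
\item[\rm(b)] $A^{2n}x(\tT)=u^{\otimes n}$.
\item[\rm(c)] $A^{s}x(\sigma_i^{s}X)=(A^{s}+A^{-s}h_i)\,x(X)$ for $s=\pm1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $J$ is not balanced, then $c^{\otimes n}(v_J)=0$ and $v_J$ does not
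occur in $u^{\otimes n}$. If $J$ is balanced, then $f(J)=2o(J)-n$. In this
case $c^{\otimes n}(v_J)=(-1)^{o(J)}A^{-f(J)}$, and the coefficient of
$v_J$ in $u^{\otimes n}$ is $(-1)^{n-o(J)}A^{-f(J)}$. So (a) and (b) are
restatements of Lemmas~\ref{lem:S} and~\ref{lem:T}.

Replacing an entry $i$ by $i+1$ lowers $f$ by two. Lemma~\ref{lem:twist}
therefore says that $x(\sigma_iX)$ is obtained from $x(X)$ by an operator
on the factors $i$ and $i+1$, which fixes $v_{00}$ and $v_{11}$, and acts
on the span of $v_{10},v_{01}$ by
$$\begin{pmatrix}1-A^{-4}&A^{-2}\\A^{-2}&0\end{pmatrix}
=1+A^{-2}\begin{pmatrix}-A^{-2}&1\\1&-A^2\end{pmatrix}.$$
This operator is $1+A^{-2}h_i$, which proves (c) for $s=1$. Its inverse is
$1+A^2h_i$, since $h_i^2=\delta h_i$. Applying the case $s=1$ to
$\sigma_i^{-1}X$ gives the case $s=-1$.
\end{proof}

It follows that
\begin{equation}\label{eq:product}
A^{e+2n}\pair{\tS}{\beta\tT}
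=c^{\otimes n}\,(A^{s_1}+A^{-s_1}h_{i_1})\cdots(A^{s_r}+A^{-s_r}h_{i_r})\,
u^{\otimes n}.
\end{equation}
Multiply out the right side. The terms correspond to the states of
$\Delta$, with the identity for a vertical smoothing and $h_i$ for a
horizontal one, and the powers of $A$ are Kauffman's weights. Apart from
these weights, a term is obtained by reading the state from bottom to top,
inserting $u$ at each minimum and applying $c$ at each maximum. It remains
to evaluate this scalar.

\begin{lem}\label{lem:circles}
For a state with $m$ circles, the scalar is $\delta^m$.
\end{lem}

\begin{proof}
Expand in the basis $v_0,v_1$. This gives a sum over all ways to label the
segments between extrema with $0$ or $1$. A labelling contributes only if
the two segments at each extremum have different labels. Reading $1$ as
upward and $0$ as downward, these labellings are exactly the orientations
of the circles.

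By the definitions of $u$ and $c$, an extremum contributes $A$ if it turns
counterclockwise and $A^{-1}$ if it turns clockwise, with an extra sign
$-1$ if it is traversed from left to right. The tangent to an embedded
circle makes one full turn, and each extremum accounts for half a turn. So
the powers of $A$ on a circle multiply to $A^2$ or $A^{-2}$, according to
its orientation. The tangent map has degree $\pm1$, so the tangent points
directly to the right an odd number of times, and the signs multiply to
$-1$. Summing over its two orientations, each circle contributes a factor
of $-A^2-A^{-2}=\delta$.
\end{proof}

The right side of \eqref{eq:product} is therefore $[\Delta]$. This
establishes \eqref{eq:goal}, and with it Theorem~\ref{thm:main}.

\end{document}
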